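\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\swapnumbers
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sky}{\mathrm{sky}}
\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}
\begin{frontmatter}
\title{Refocusing spacetimes need not be Legendrian refocusing but obey the Bott--Samelson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every globally hyperbolic refocusing spacetime of dimension at least $3$ carries a globally hyperbolic metric which is refocusing but not even Legendrian refocusing. This weakens the hypothesis and strengthens the conclusion of a theorem of Bauermeister, and answers one of his questions. In dimensions $3$ and $4$ the new metric can be made refocusing at every point. We also show that refocusing alone forces the universal cover of a Cauchy surface to have the integral cohomology ring of a compact rank one symmetric space (CROSS), answering a question of Chernov and Rudyak. For this it suffices that one light cone reconverges into one ball.
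\end{abstract}
\end{frontmatter}

\section{Introduction}

All manifolds and metrics are smooth, spacetimes are connected, and Cauchy surfaces are smooth and spacelike. The lightrays of a globally hyperbolic spacetime $(X,g)$, that is, its maximal unparametrized null-geodesics, form a contact manifold $\mathcal N$. Those through a point $p$ form a Legendrian sphere $\sky_p\subset\mathcal N$.

\begin{defin}[three kinds of refocusing]
A globally hyperbolic spacetime $(X,g)$ is called
\begin{itemize}
\item \textit{strongly refocusing} at $p$ if $\sky_q=\sky_p$ for some $q\neq p$;
\item \textit{Legendrian refocusing} at $p$ if $\sky_{q_i}\to\sky_p$ in the $\mathcal C^\infty$ topology for some sequence $(q_i)$ not accumulating at $p$;
\item \textit{refocusing} at $p$ if, for some sequence $(q_i)$ not accumulating at $p$, every neighborhood of $\sky_p$ contains $\sky_{q_i}$ for all large $i$.
\end{itemize}
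If no point is mentioned, the property is required at some point.
\end{defin}

Each property implies the next. The third is Low's notion \cite{Low2006}: for any neighborhood $V$ of $p$, all lightrays through $q_i$ enter $V$ once $i$ is large. See \cite[Section~1]{B2} for the equivalence of the formulations.

Chernov, Kinlaw and Sadykov \cite{CKS} asked whether refocusing implies strong refocusing. Kinlaw \cite{Kinlaw} showed that this fails at individual points. Bauermeister \cite[Theorem~3.17]{B2} settled the question by proving that a globally hyperbolic \emph{strongly} refocusing spacetime of dimension at least $3$ always carries another globally hyperbolic metric which is refocusing and not strongly refocusing. His metrics are still Legendrian refocusing, a notion he introduced, and he asked the following.

\begin{question}[{\cite[Question~4.6]{B2}}]\label{q:Legendrian}
For globally hyperbolic spacetimes, does refocusing imply Legendrian refocusing?
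\end{question}

The answer is no, on every manifold of dimension at least $3$ on which refocusing occurs.

\begin{result}[Theorem~\ref{thm:main}]
Let $(X,g)$ be a globally hyperbolic refocusing spacetime of dimension at least $3$. Then $X$ admits a globally hyperbolic refocusing metric for which $\mathcal C^1$ convergence $\sky_{q_i}\to\sky_p$ always implies $q_i\to p$. This metric is neither Legendrian refocusing nor strongly refocusing.
\end{result}

In particular Low's reconstructive topology on the space of skies can differ from the $\mathcal C^\infty$ topology. It can even differ at every sky.

\begin{result}[Theorem~\ref{thm:everywhere}]
If $\dim X\in\{3,4\}$, or if the Cauchy surface has a Riemannian metric with periodic geodesic flow, then the metric above can be chosen to be refocusing at every point.
\end{result}

A Cauchy surface of a globally hyperbolic refocusing spacetime of dimension at least $3$ is compact by work of Low \cite{Low2006}, and has finite fundamental group by work of Chernov and Rudyak \cite{CR}. Its universal cover is known to have the integral cohomology ring of a CROSS under strong refocusing \cite{B1} and under Legendrian refocusing \cite[Corollary~4.5]{B2}. Both proofs produce a loop of Legendrians and rest on the contact Bott--Samelson theorem of Frauenfelder, Labrousse and Schlenk \cite[Theorem~1.13]{FLS}. The remaining case was raised by Chernov and Rudyak.

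\begin{question}[{\cite[Question~A.3]{B2}}]\label{q:CROSS}
Does the same cohomological conclusion follow from refocusing alone?
\end{question}

We prove that it does, by an argument that uses no loop of Legendrians.

\begin{result}[Theorem~\ref{thm:BS}]
Let $M$ be a Cauchy surface of a globally hyperbolic refocusing spacetime of dimension at least $3$. Then the universal cover of $M$ is compact and has the integral cohomology ring of a CROSS. In place of refocusing it suffices to have one point $q\in I^-(M)$ and one ball $B\subset M$ such that all lightrays through $q$ meet $B$ and $J^+(q)\cap M\not\subset B$.
\end{result}

Bauermeister also asked whether every refocusing spacetime admits some strongly refocusing metric. We prove this for simply connected spacetimes of even dimension (Corollary~\ref{cor:even}), but we do not settle it in general.

Section~\ref{sec:prelim} sets up notation and two continuity properties of skies. Section~\ref{sec:ripples} answers Question~\ref{q:Legendrian} by means of explicit high-frequency perturbations. Section~\ref{sec:BS}, which is independent of Section~\ref{sec:ripples}, answers Question~\ref{q:CROSS}. The appendix gives a Riemannian consequence.

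\section{Preliminaries}\label{sec:prelim}

By Bernal and S\'anchez \cite{BS}, a globally hyperbolic spacetime with a chosen Cauchy surface $M$ is conformal to $(M\times\R,h_t-dt^2)$, where the $h_t$ are Riemannian metrics, all slices are Cauchy surfaces, and $M$ is the slice $t=0$. Lightrays are conformally invariant, so we always use this form. We assume $n\coloneqq\dim M\geq2$ and write $t(q)$ for the time coordinate of $q$. The \textit{front} $S_q(t)\subseteq M$ consists of those $x$ for which $(x,t)$ is on a lightray through $q$. We put $D_q(t)\coloneqq\{x\mid(x,t)\in J^+(q)\}$.

\begin{lem}\label{lem:front}
Let $t>t(q)$. Then $D_q(t)$ is compact with non-empty interior, and $(x,t)\in I^+(q)$ for all $x\in D_q(t)\setminus S_q(t)$. A connected subset of $M\setminus S_q(t)$ which meets $D_q(t)$ is contained in $D_q(t)$.
\end{lem}
\begin{proof}
The first assertions are standard causality theory \cite[Chapter~14]{ONeill}. They show that $D_q(t)\setminus S_q(t)$ is open and closed in $M\setminus S_q(t)$.
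\end{proof}

Until the end of Section~\ref{sec:ripples}, $M$ is closed and connected, and a \textit{standard metric} is any metric $h_t-dt^2$ on $M\times\R$. Its restriction to $M\times I$ is globally hyperbolic, with Cauchy slices, for every open interval $I$. Its lightrays, parametrized by $t$, are given by Hamilton's equations for $H_t(x,\xi)=|\xi|_{h_t}$ on $T^*M\setminus0$. These descend to the spherical cotangent bundle $\cS\coloneqq ST^*M$. Let $\Phi_{s,t}:\cS\to\cS$ be the resulting transport map from time $s$ to time $t$. We identify $\mathcal N$ with $\cS$ at time $0$, so that
$$\sky_{(x,t)}=\Phi_{t,0}(\cS_x).$$
Distances and $(n-1)$-dimensional volumes in $\cS$ refer to a fixed Riemannian metric. Distinct points of one slice have disjoint skies. Since skies are embedded spheres of the same dimension, $\sky_q\subseteq\sky_p$ implies $\sky_q=\sky_p$.

\begin{defin}[topology on standard metrics]
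We write $g^k\to g$ if $h^k_t\to h_t$ and $\Phi^k_{s,t}\to\Phi_{s,t}$ in the $\mathcal C^0$ sense, uniformly for $s,t$ in any compact interval. This defines a metrizable topology on the set of standard metrics, and it is the only one we use.
\end{defin}

\begin{lem}\label{lem:lsc}
If $g^k\to g$ and $q_k\to q$, then $\sky^{g^k}_{q_k}\to\sky^g_q$ in the Hausdorff distance, and $\liminf\vol(\sky^{g^k}_{q_k})\geq\vol(\sky^g_q)$.
\end{lem}
\begin{proof}
The skies are the images of embeddings $\iota_k,\iota:S^{n-1}\to\cS$ with $\iota_k\to\iota$ uniformly. Let $r$ be the nearest point projection onto $\sky_q^g$. For large $k$ the map $r\circ\iota_k$ is homotopic to the diffeomorphism $\iota:S^{n-1}\to\sky_q^g$, hence surjective. Along the image of $\iota_k$ we have $\|dr\|\leq1+o(1)$, and the inequality follows.
\end{proof}

\begin{lem}\label{lem:short}
Let $g$ be a standard metric and $I$ a compact interval. There are $\delta>0$ and a neighborhood $\mathcal V$ of $g$ such that, for all metrics in $\mathcal V$, distinct points $q,q'\in M\times I$ with $|t(q)-t(q')|\leq2\delta$ have distinct skies.
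\end{lem}
\begin{proof}
Choose $\mathcal V$ so that its metrics have a common bound for the speed of light over $I$. For small $\delta$ we then have $D_{q'}(t)\neq M$ whenever $t(q'),t\in I$ and $0<t-t(q')\leq2\delta$. Suppose $\sky_q=\sky_{q'}$ with $q\neq q'$. We may assume $t(q')<t(q)$. The front $S_{q'}(t(q))$ is a single point, so its complement is connected. Lemma~\ref{lem:front} gives $D_{q'}(t(q))=M$, and therefore $t(q)-t(q')>2\delta$.
\end{proof}

\section{Refocusing spacetimes need not be Legendrian refocusing}\label{sec:ripples}

The proof exploits the fact that $\mathcal C^1$ convergence of skies bounds their volumes, whereas refocusing does not. We place in the metric brief, rapidly oscillating ripples, which barely move any lightray but make the skies passing through them very large. By Lemma~\ref{lem:lsc}, sufficiently fine later ripples cannot undo this. In the end the volume of $\sky_q$ tends to infinity with $t(q)$, and comparing volumes also removes all coincidences between skies. Refocusing at a point $p$ survives because the ripples avoid the \textit{light cone} of $p$, the closed set swept out by the lightrays through $p$. Two ideas are borrowed: cutting the spacetime off at an exact focus \cite{Kinlaw,B2}, and leaving the metric unchanged along the lightrays responsible for refocusing \cite{B2}.

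\subsection{Ripples enlarge skies}

Let $U\cong(-3,3)^n$ be a coordinate cube in $M$. On the part $\xi_n>0$ of $\cS|_U$ we use coordinates $(u,x^n,\eta)$, where $u=(x^1,\dots,x^{n-1})$ and $\eta_i=\xi_i/\xi_n$ for $i<n$.

\begin{defin}
Let $s>0$. A compact set $K\subset M\times(s,\infty)$ is \textit{exposed at $(U,s)$} if for each $q\in K$ the sphere $\Phi_{0,s}(\sky_q)$ contains a smooth graph
$$\{(u,w_q(u),\eta_q(u))\mid u\in[-2,2]^{n-1}\},$$
where $|w_q|\leq1$ and the maps $\eta_q$ are bounded in $\mathcal C^1$ uniformly in $q$. This condition involves only the metric at times $t\geq s$.
\end{defin}

\begin{lem}\label{lem:exposed}
Let $t(q)>0$. Let $C$ be empty, or the light cone of a point $p$ with $\sky_p\neq\sky_q$. Then there are times $s<t(q)$ arbitrarily close to $t(q)$, and cubes $U$ with $(\overline U\times\{s\})\cap C=\emptyset$, such that a compact neighborhood of $q$ is exposed at $(U,s)$.
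\end{lem}
\begin{proof}
Just before time $t(q)$, the light cone of $q$ is an embedded null hypersurface and the fronts of $q$ are embedded spheres. We claim that this hypersurface has points outside $C$ arbitrarily near $q$.

Suppose $C\neq\emptyset$. The lightrays in the non-empty open subset $\sky_q\setminus\sky_p$ of $\sky_q$ sweep out an open piece $\mathcal H$ of the hypersurface. Consider the map $E:\sky_p\times\R\to M\times\R$ sending $(\alpha,t)$ to the point of $\alpha$ at time $t$. At a point of $E^{-1}(\mathcal H)$, the null vector $\partial_tE$ is not tangent to the generator of $\mathcal H$, so it is transverse to $\mathcal H$. Hence $E^{-1}(\mathcal H)$ is a manifold of dimension $n-1$, and its image $C\cap\mathcal H$ has measure zero in the $n$-manifold $\mathcal H$. This proves the claim.

Take such a point $(x,s)\notin C$. Choose a small cube $U$ centered at $x$ in which $S_q(s)$ is $\{x^n=0\}$, cooriented by $dx^n$. The required graph exists for $q$, with $w_q=0$ and $\eta_q=0$. It persists for nearby points because skies depend smoothly on the point.
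\end{proof}

\begin{lem}\label{lem:ripple}
Let $K$ be exposed at $(U,s)$ for $g=h_t-dt^2$. There are positive functions $f_N$, with $f_N-1$ compactly supported in $U\times(s-N^{-5},s)$, such that the metrics $g^N=f_N^{-2}h_t-dt^2$ satisfy
$$g^N\to g\qquad\text{and}\qquad\inf_{q\in K}\vol(\sky_q^{g^N})\to\infty\qquad\text{as }N\to\infty.$$
\end{lem}
\begin{proof}
Choose $\chi\geq0$ with compact support in $(0,1)$ and integral $1$. Choose $\beta$ with compact support in $U$ and equal to $1$ on $[-2,2]^n$. For large $N$ set $s'=s-N^{-5}$ and
$$f_N(x,t)=1+N^{-1}\chi\big(N^5(s-t)\big)\beta(x)\sin(N^4x^1).$$
The Hamiltonian of $g^N$ is $f_NH$, so its lightrays satisfy
$$\dot x=f_N\,\partial_\xi H,\qquad\dot\xi=-f_N\,\partial_xH-H\,\partial_xf_N.$$
Thus $|\dot x|=O(1)$ and $|\dot\xi|=O(N^3)|\xi|$. During $[s',s]$ the position changes by $O(N^{-5})$ and the covector by $O(N^{-2})|\xi|$. The metric is unchanged at all other times and $f_N\to1$ uniformly, so $g^N\to g$.

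All constants below are independent of $q\in K$ and of $N$. For $u\in[-1,1]^{n-1}$, start at time $s$ with $x=(u,w_q(u))$ and $\xi=(\eta_q(u),1)$, and follow the lightray back to time $s'$. It stays where $\beta=1$, and the phase $N^4x^1$ changes by $O(N^{-1})$. Integrating the equation for $\dot\xi$ gives
$$\xi(s')=\xi+N^{-2}H_s(x,\xi)\cos(N^4u^1)\,dx^1+O(N^{-3}),$$
where $H_s(x,\xi)\geq c>0$. Let $\iota_q(u)\in\cS$ be the point reached at time $s'$. The maps
$$G_q(u,x^n,\eta)=\big(\eta_1-\eta_{q,1}(u),\,u^2,\dots,u^{n-1}\big)\in\R^{n-1}$$
have uniformly bounded derivatives along the image of $\iota_q$, and
$$G_q(\iota_q(u))=\big(N^{-2}H_s(x,\xi)\cos(N^4u^1),\,u^2,\dots,u^{n-1}\big)+O(N^{-3}).$$

The cube $[-1,1]^{n-1}$ contains at least $N^4/2$ full slabs $j\pi\leq N^4u^1\leq(j+1)\pi$ with $j\in\Z$. On the two faces of a slab on which $u^1$ is constant, the cosine equals $1$ and $-1$. By the Poincar\'e--Miranda theorem, the image of each slab under $G_q\circ\iota_q$ contains
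$$[-cN^{-2}/2,\,cN^{-2}/2]\times[-1/2,1/2]^{n-2}$$
when $N$ is large. So each slab contributes at least a constant times $N^{-2}$ to the volume of the embedding $\iota_q$, and that volume is at least a constant times $N^2$. Finally, $\sky_q^{g^N}$ contains the image of $\Phi_{s',0}\circ\iota_q$. The maps $\Phi_{s',0}$ are those of the unperturbed metric, and so they are uniformly bi-Lipschitz.
\end{proof}

\subsection{Separating the skies of a slab}

\begin{defin}
Let $-1\leq b<c$ with $c>0$, and let $m\geq0$. A standard metric has \textit{property $P(b,c,m)$} if every $q\in M\times[b,c]$ satisfies
\begin{itemize}
\item $\vol(\sky_q)>m$;
\item $\sky_q\neq\sky_{q'}$ for all $q'\neq q$ with $-1\leq t(q')\leq t(q)$.
\end{itemize}
\end{defin}

This property involves only the metric on $M\times[-1,c]$. It is also open. Indeed, let $g^k\to g$ with each $g^k$ violating it at a point $q_k$ or at a pair $q_k\neq q_k'$. Pass to convergent subsequences. The limit of the pairs consists of distinct points by Lemma~\ref{lem:short}, and Lemma~\ref{lem:lsc} shows in both cases that $g$ violates the property.

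\begin{prop}\label{prop:slab}
Let $g=h_t-dt^2$ be standard, $1\leq b<c$ and $m\geq0$. Let $C$ be empty, or the light cone of a point $p$ with $\sky_p\neq\sky_q$ for all $q\in M\times[b,c]$. Then every neighborhood $\mathcal V$ of $g$ contains a metric $f^{-2}h_t-dt^2$ with property $P(b,c,m)$, where $f>0$ and $f-1$ has compact support in $(M\times(b-1,c))\setminus C$.
\end{prop}
\begin{proof}
Shrink $\mathcal V$ to an open set and choose $\delta<1/2$ so that Lemma~\ref{lem:short} holds for $I=[-1,c]$. By Lemma~\ref{lem:exposed}, the slab $M\times[b,c]$ is a union of non-empty compact sets $K_1,\dots,K_r$, with $K_i$ exposed at $(U_i,s_i)$ and
$$K_i\subset M\times(s_i,s_i+\delta),\qquad(\overline{U_i}\times\{s_i\})\cap C=\emptyset.$$
Order them so that $s_1\leq\dots\leq s_r$, and note that $b-1<s_i-\delta<s_i<c$. Let $P_i$ be the following condition: for all $q\in K_i$ and all $q'\in M\times[-1,s_i-\delta]$ we have $\vol(\sky_q)>m$ and $\sky_q\neq\sky_{q'}$. It is open by Lemma~\ref{lem:lsc}.

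Starting from $g_0=g$, we construct $g_i\in\mathcal V$ which satisfies $P_1,\dots,P_i$ and equals $g$ for $t\geq s_i$. Since $g_{i-1}=g$ for $t\geq s_i$, the set $K_i$ is still exposed for $g_{i-1}$. Apply Lemma~\ref{lem:ripple} to $g_{i-1}$ and $K_i$. For large $N$ the ripple misses $C$ and lies in $t>s_i-\delta$, and the new metric is in $\mathcal V$ and satisfies $P_1,\dots,P_{i-1}$. The skies of points of $M\times[-1,s_i-\delta]$ are not affected, so their volumes have a bound independent of $N$. For large $N$ the volumes of the skies of points of $K_i$ exceed both this bound and $m$. This gives $P_i$.

The metric $g_r$ has property $P(b,c,m)$. For $q\in K_i$, the points $q'$ with $t(q')\leq s_i-\delta$ are covered by $P_i$, and those with $s_i-\delta<t(q')\leq t(q)$ by Lemma~\ref{lem:short}.
\end{proof}

\begin{lem}\label{lem:embedding}
Let $1=T_1<T_2<\cdots$ tend to infinity. Suppose a standard metric has the properties $P(-1,1,0)$ and $P(T_j,T_{j+1},j)$ for all $j\geq1$. Then for points of $M\times(-1,\infty)$, convergence $\sky_{q_i}\to\sky_p$ in $\mathcal C^1$ implies $q_i\to p$.
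\end{lem}
\begin{proof}
The volumes of the $\sky_{q_i}$ are bounded, so the $q_i$ lie in a compact subset of $M\times[-1,\infty)$. Every accumulation point $q$ satisfies $\sky_q=\sky_p$. Distinct points of $M\times[-1,\infty)$ have distinct skies, so $q=p$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $(X,g)$ be a globally hyperbolic refocusing spacetime of dimension at least $3$. Then $X$ admits a globally hyperbolic refocusing metric $g'$, with Cauchy surfaces diffeomorphic to those of $g$, for which $\mathcal C^1$ convergence $\sky_{q_i}\to\sky_p$ always implies $q_i\to p$. In particular $g'$ is neither Legendrian refocusing nor strongly refocusing.
\end{thm}
\begin{proof}
The Cauchy surface $M$ is compact \cite{Low2006}, so we may assume that $g$ is standard and refocusing at a point $p$ with $t(p)=0$. By Lemma~\ref{lem:short} there is $a>0$ such that distinct points of $M\times[-a,a]$ have distinct skies.

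Suppose first that $\sky_q=\sky_p$ for some $q\neq p$. Reversing time if necessary, we have $t(q)>a$. By compactness we can choose $q$ so that $T\coloneqq t(q)$ is the least positive time at which such a point exists. Pick $q_i\to q$ with $t(q_i)<T$. If instead no point $q\neq p$ has the same sky as $p$, let $(q_i)$ be a sequence as in the definition of refocusing. It has no accumulation point, since such a point would have its sky inside $\sky_p$. After passing to a subsequence and possibly reversing time, $t(q_i)\to T\coloneqq\infty$.

In either case restrict to $M\times(-\infty,T)$. Reparametrize time by an increasing diffeomorphism $(-\infty,T)\to\R$ taking $-a,0,a$ to $-1,0,1$, and rescale conformally. We get a standard metric $g_0$ with property $P(-1,1,0)$ such that
\begin{itemize}
\item[(i)] $\sky_q\neq\sky_p$ whenever $t(q)>0$;
\item[(ii)] $t(q_i)\to\infty$, and each neighborhood of $\sky_p$ contains $\sky_{q_i}$ for large $i$.
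\end{itemize}
Let $C$ be the light cone of $p$. Consider a standard metric which differs from $g_0$ only on a compact subset of $(M\times(0,\infty))\setminus C$. The $g_0$-lightrays missing that subset form a neighborhood of $\sky_p$, and they are lightrays of the new metric as well. Hence the new metric has the same light cone $C$ and still satisfies (i) and (ii).

We construct metrics $g_j$ of this kind, and points $r_j$ with $t(r_j)>j$, by induction on $j\geq1$. Let $R_j$ be the open condition that $\sky_{r_j}$ lies in the open $1/j$-neighborhood of $\sky_p$. Assume that $g_{j-1}$ satisfies $P(-1,1,0)$, as well as $P(i,i+1,i)$ and $R_i$ for $1\leq i<j$. By Proposition~\ref{prop:slab}, a change with compact support in $(M\times(j-1,j+1))\setminus C$ gives a metric $g_j$ which keeps these finitely many open conditions and satisfies $P(j,j+1,j)$. By (ii) we can choose $r_j$ among the $q_i$ so that $g_j$ satisfies $R_j$.

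On each compact time interval the sequence $(g_j)$ is eventually constant. It therefore defines a smooth standard metric $g_\infty$. Each of our conditions involves only a compact time interval, so $g_\infty$ satisfies them all. Its restriction to $M\times(-1,\infty)$ is globally hyperbolic, it is refocusing at $p$ with respect to $(r_j)$, and Lemma~\ref{lem:embedding} applies to it. Let $g'$ be its pullback under a diffeomorphism $X\to M\times(-1,\infty)$.
\end{proof}

\subsection{Refocusing at every point}

\begin{lem}\label{lem:undo}
Let $h$ be a Riemannian metric on $M$ with periodic geodesic flow, and let $g=f^{-2}h-dt^2$ with $f:M\times\R\to(0,\infty)$. Given $s<T$ and $\varepsilon>0$, one can change $f$ at times $t>T$ so that $\Phi_{s,T'}$ is uniformly within $\varepsilon$ of the identity for some $T'>T+1$.
\end{lem}
\begin{proof}
For $v:M\to(0,\infty)$ let $\psi^v_t$ be the flow of $v|\xi|_h$ on $\cS$. By assumption $\psi^1_\ell=\mathrm{id}$ for some $\ell>0$. Let $\Gamma$ be the closure, in the homeomorphism group of $\cS$, of the semigroup generated by all $\psi^v_t$ with $t>0$. For $t>0$ and a constant $\kappa>\max v$, the Lie--Trotter formula gives
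$$\psi^v_{-t}=\lim_{m\to\infty}\big(\psi^{\kappa-v}_{t/m}\circ\psi^1_{\ell-\kappa t/m}\big)^m\in\Gamma.$$
Freezing $f$ on short time intervals exhibits $\Phi_{T+1,s}$ as a uniform limit of compositions of such maps. So $\Phi_{T+1,s}\in\Gamma$. Hence $f$ has a continuation beyond time $T+1$, piecewise constant in $t$, for which some $\Phi_{s,T'}$ is within $\varepsilon/2$ of the identity. Smooth the finitely many jumps by convex interpolation. The vectorfields on $\cS$ stay bounded, so the effect on $\Phi_{s,T'}$ tends to zero with the length of the interpolation intervals.
\end{proof}

\begin{thm}\label{thm:everywhere}
In Theorem~\ref{thm:main}, suppose that the Cauchy surface $M$ has a Riemannian metric $h$ with periodic geodesic flow. Then $g'$ can be chosen to be refocusing at every point. The extra hypothesis always holds if $\dim X\in\{3,4\}$.
\end{thm}
\begin{proof}
Scale $h$ so that $g_0=h-dt^2$ has property $P(-1,1,0)$, and put $T_1=1$. Choose $s_j\in(-1,j)$ so that every $s>-1$ is the limit of a subsequence. At step $j$, first use Lemma~\ref{lem:undo} to change the metric after time $T_j$ and find $T_{j+1}>T_j+1$ for which $\Phi_{s_j,T_{j+1}}$ has distance less than $1/j$ from the identity. Earlier conditions involve only times up to $T_j$ and are not affected. Then use Proposition~\ref{prop:slab} with $C=\emptyset$ to obtain $P(T_j,T_{j+1},j)$ while keeping all conditions imposed so far, each of which is open. Both operations preserve the form $f^{-2}h-dt^2$.

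The metrics are again eventually constant on compact time intervals, and Lemma~\ref{lem:embedding} applies to their limit. Let $x\in M$ and $s>-1$. Along a subsequence with $s_j\to s$, the sets
$$\sky_{(x,T_{j+1})}=\Phi_{s_j,0}\big(\Phi_{s_j,T_{j+1}}^{-1}(\cS_x)\big)$$
converge to $\sky_{(x,s)}$ in the Hausdorff distance. So $M\times(-1,\infty)$ is refocusing at $(x,s)$.

If $n\in\{2,3\}$, then $M$ is closed with finite fundamental group \cite{Low2006,CR}. As observed in \cite{CKS}, the classification of surfaces and Perelman's elliptization theorem make $M$ a quotient of the round sphere, so it has a periodic geodesic flow.
\end{proof}

\section{Refocusing spacetimes obey the Bott--Samelson theorem}\label{sec:BS}

If the front of $q$ lies in a ball $B$, then broken timelike geodesics from $q$ yield a fiber bundle with compact fiber over $M\setminus B$, and the total space of this bundle contracts in $M$. We show that such a bundle can exist only if the loop space of $M$ has bounded Betti numbers. As in \cite{FLS}, a theorem of McCleary then determines the cohomology.

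\subsection{A reconverging light cone gives a fiber bundle}

A \textit{ball} is the interior of a smoothly embedded closed $n$-ball. In this subsection $M$ is not assumed to be compact.

\begin{defin}
Let $M$ be a Cauchy surface, $B\subset M$ a ball and $q\in I^-(M)$. The light cone of $q$ \textit{reconverges in $B$} if all lightrays through $q$ meet $B$ and $J^+(q)\cap M\not\subset B$. We then write $M^\circ\coloneqq M\setminus B$.
\end{defin}

\begin{lem}\label{lem:reconverge}
In a globally hyperbolic refocusing spacetime some light cone reconverges in a ball, possibly after reversing the time-orientation.
\end{lem}
\begin{proof}
Let the spacetime be refocusing at $p=(x,0)$ with respect to $q_i=(y_i,t_i)$. The fronts $S_{q_i}(0)$ shrink to $x$. In particular $t_i\neq0$ for large $i$, and we may assume $t_i<0$ for all $i$. If no light cone reconverges, then the sets $D_{q_i}(0)$ also shrink to $x$. Since $y_i\in D_{q_i}(0)$ we get $y_i\to x$. Hence there is $\varepsilon>0$ with $t_i<-\varepsilon$ for large $i$. Choose $x'\neq x$ with $(x',0)\in I^+((x,-\varepsilon))$. For large $i$ we have $(x',0)\in I^+((y_i,-\varepsilon))\subset I^+(q_i)$, so $x'\in D_{q_i}(0)$. This is a contradiction.
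\end{proof}

\begin{lem}\label{lem:cover}
If the light cone of $q$ reconverges in $B\subset M$, then $M$ and its universal cover $\widetilde M$ are compact, and a light cone of $\widetilde M\times\R$ reconverges in a ball of $\widetilde M$.
\end{lem}
\begin{proof}
The closed set $M^\circ$ is connected, misses $S_q(0)$ and meets $D_q(0)$. By Lemma~\ref{lem:front} it is compact, and so is $M$. We pass to the cover as in \cite{CR}. The slices of $\widetilde M\times\R$ are Cauchy surfaces. The front of a lift $\tilde q$ of $q$ is connected, so it lies in one component $\widetilde B$ of the preimage of $B$. A causal curve from $q$ to $M^\circ$ lifts to one from $\tilde q$ to $\widetilde M\setminus\widetilde B$. Thus the light cone of $\tilde q$ reconverges in $\widetilde B$, and $\widetilde M$ is compact by the first part.
\end{proof}

The next proof uses the broken geodesics of Morse theory; compare Uhlenbeck \cite{Uhlenbeck} for the Lorentzian setting.

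\begin{prop}\label{prop:bundle}
If the light cone of $q$ reconverges in $B\subset M$, then there is a fiber bundle $\pi:E\to M^\circ$ whose fiber is a non-empty compact manifold with boundary, such that $\pi$ is null-homotopic as a map into $M$.
\end{prop}
\begin{proof}
Write $q=(x_0,t_0)$ and choose a partition $t_0<t_1<\dots<t_N=0$ with $N\geq2$. Call $(x_1,\dots,x_N)\in M^N$ a \textit{causal chain} if $(x_i,t_i)\in J^+((x_{i-1},t_{i-1}))$ for all $i$. Define \textit{timelike chains} in the same way using $I^+$. The causal chains form a compact set, and the timelike chains form an open set $\mathcal E\subset M^N$.

Since $M$ is compact, a sufficiently fine partition has the following two properties. First, consecutive points $x_{i-1},x_i$ of a causal chain are closer than the injectivity radius of $h_0$. The maps $x_i:\mathcal E\to M$ are then all homotopic to the constant map $x_0$. Second, all causal curves between consecutive events of a causal chain stay in a convex neighborhood. These events are then joined by a short causal geodesic $\gamma_i:[0,1]\to X$, which depends smoothly on its endpoints and is timelike exactly when they are chronologically related \cite[Chapters~5 and~14]{ONeill}.

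Put $u_i=-\frac12g(\dot\gamma_i,\dot\gamma_i)$ and $u=u_1\cdots u_N$. Then $u$ is positive on $\mathcal E$ and vanishes on all other causal chains. Let $\xi_i^-$ and $\xi_i^+$ be the restrictions to $TM$ of $g(\dot\gamma_i(0),\cdot)$ and $g(\dot\gamma_i(1),\cdot)$. If $u_i=0$, then $\gamma_i$ is null and both covectors are non-zero. The first variation formula gives $\partial_{x_{i-1}}u_i=\xi_i^-$ and $\partial_{x_i}u_i=-\xi_i^+$. Call a timelike chain \textit{critical} if $\partial_{x_i}u=0$ for $1\leq i<N$. This means
\begin{equation}\label{eq:critical}
u_{i+1}\,\xi_i^+=u_i\,\xi_{i+1}^-\qquad(1\leq i<N).
\end{equation}

We claim that $u$ is bounded away from zero on the critical chains with $x_N\in M^\circ$. Otherwise such chains converge to a causal chain with $x_N\in M^\circ$ and $u=0$ which satisfies \eqref{eq:critical}. By that equation, $u_i=0$ if and only if $u_{i+1}=0$, so all segments of the limit are null. Along the sequence, $\xi_i^+$ and $\xi_{i+1}^-$ are positive multiples of each other, and hence so are their non-zero limits. A future-pointing null vector is determined by its spatial part. The segments therefore form an unbroken lightray from $q$ to $M^\circ$, which contradicts the hypothesis.

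By Lemma~\ref{lem:front} some timelike chain ends in $M^\circ$. Choose $\varepsilon>0$ smaller than its value of $u$ and smaller than the bound in the claim. The set $E_\varepsilon=\{u\geq\varepsilon\}\subset\mathcal E$ is compact, and over some open neighborhood $O$ of $M^\circ$ the level set $\{u=\varepsilon\}$ contains no critical chain. Over $O$, the set $E_\varepsilon$ is thus a manifold with boundary, and $x_N$ is a proper submersion whose restriction to the boundary is also a submersion. By Ehresmann's theorem it is a fiber bundle. Let $E$ be its restriction to $M^\circ$.
\end{proof}

\subsection{Such a bundle bounds the Betti numbers of the loop space}

In this subsection $M$ is a closed simply connected manifold of dimension $n\geq3$, $M^\circ$ is the complement of a ball, and homology has coefficients in a field $\F$. Using Moore loops, we consider the differential graded algebras
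$$\cA^\circ\coloneqq C_*(\Omega M^\circ)\subset\cA\coloneqq C_*(\Omega M).$$
The homology $A\coloneqq H(\cA)$ is a connected cocommutative Hopf algebra of finite type. We write $\bar A\coloneqq A_{>0}$, and all elements are taken to be homogeneous.

In characteristic zero one could use a theorem of Halperin and Lemaire \cite{HL}, by which $H(\cA^\circ)\to A$ is surjective unless $H^*(M)$ is generated by one element. There are also versions for large primes; see \cite{FT,BCHST}. The integral statement needs every prime, so we give a direct argument. We use three known facts.
\begin{itemize}
\item[(F1)] $A$ is free as a right module over each Hopf subalgebra \cite[Theorem~4.4]{MM}.
\item[(F2)] In a finite-dimensional connected Hopf algebra $K$, the space $\{z\in K\mid z\bar K=0\}$ is one-dimensional \cite[Chapter~12]{Margolis}.
\item[(F3)] The differential Ext group $\mathrm{Ext}_{\cA}(\F,\cA)$ is one-dimensional and lies in homological degree $-n$ \cite{FHT}. This is Poincar\'e duality for $M$ with coefficients in the path fibration.
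\end{itemize}

The following lemma is also standard.

\begin{lem}\label{lem:socle}
Let $K$ be an infinite-dimensional connected Hopf algebra of finite type and $0\neq z\in K$. Then $\bar Kz\neq0$ and $z\bar K\neq0$. Consequently $Kz$ is non-zero in arbitrarily high degrees.
\end{lem}
\begin{proof}
Suppose $\bar Kz=0$. With $\Delta$ the coproduct and $S$ the antipode, we have $1\otimes b=\sum(Sb_{(1)}\otimes1)\Delta b_{(2)}$. Multiplying by $\Delta z$ gives $(1\otimes b)\Delta z=(Sb\otimes1)\Delta z$. If $|b|>|z|$, the components in $K_{|z|}\otimes K_{|b|}$ give $z\otimes b=0$. So $K$ vanishes above degree $|z|$, a contradiction. The other side is symmetric.
\end{proof}

The next lemma is modeled on Hopf's theorem that groups with two ends are virtually cyclic \cite{Hopf}, and on Farrell's use of finite-dimensional invariant subspaces of $H^*(G;\F G)$ \cite{Farrell}.

\begin{lem}\label{lem:ends}
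Suppose that the numbers $\dim A_j$ are unbounded. Let $\psi:\bar A\to A$ be a map of right $A$-modules of degree $-e<0$. Suppose that for every $b\in A$ of sufficiently high degree there is $b'\in A_{|b|-e}$ with
$$b\,\psi(a)=b'a\qquad\text{for all }a\in\bar A.$$
Then $\psi=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:socle}, $b'$ is unique, and so it depends linearly on $b$. Suppose $\psi\neq0$, and choose $a_0$ of least degree $d$ with $z\coloneqq\psi(a_0)\neq0$. The subalgebra $K$ generated by $A_{<d}$ is a Hopf subalgebra. We have $\psi(\bar K)=0$ by right linearity, and $z\in K$ because $|z|<d$. For $b$ of high degree,
$$b'\bar K=0\qquad\text{and}\qquad b'a_0=bz.$$
By (F1) we can write $A=Q\otimes K$ as a right $K$-module, with $Q$ a graded subspace of $A$. The first equation says that $b'\in Q\otimes J$, where $J=\{c\in K\mid c\bar K=0\}$. By the second equation and Lemma~\ref{lem:socle}, some $b'$ is non-zero. Hence $J\neq0$, and $K$ is finite-dimensional by the same lemma. By (F2), $J$ is one-dimensional, say in degree $\tau\geq0$.

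For $0\neq b\in Q$ we have $bz\neq0$, since $0\neq z\in K$. So for large $j$ the map $b\mapsto b'$ embeds $Q_j$ into $Q_{j-e-\tau}\otimes J$. It follows that the numbers $\dim Q_j$ are bounded. Since $K$ is finite-dimensional, so are the numbers $\dim A_j$, contrary to assumption.
\end{proof}

For a left differential graded $\cA$-module $Z$ put $Z^\vee\coloneqq\mathrm{Ext}_{\cA}(Z,\cA)$, graded homologically. This is a right $A$-module. Writing maps on the right of their arguments, evaluation gives a natural pairing
$$H(Z)\otimes Z^\vee\to A,\qquad\langle b\zeta,\phi a\rangle=b\langle\zeta,\phi\rangle a.$$
We write $Z[j]$ for $Z$ with degrees raised by $j$, and we set $W\coloneqq\cA\otimes^{\mathbb L}_{\cA^\circ}\F$.

\begin{lem}\label{lem:W}
There is a class $s\in H_{n-1}(W)$ such that $H_{>0}(W)=As$ and such that $\phi\mapsto\langle s,\phi\rangle$ is an isomorphism $W^\vee\to\bar A$.
\end{lem}
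\begin{proof}
The space $M^\circ$ is simply connected and has no integral homology in degrees $\geq n-1$. It is therefore homotopy equivalent to a finite complex of dimension at most $n-1$ with one $0$-cell and no $1$-cells, and $M$ is obtained by attaching one $n$-cell. Replace $\cA^\circ\subset\cA$ by the Adams--Hilton models of this pair \cite{AH}. Over each model, $\F$ has a semifree resolution with one generator of degree $j$ for each $j$-cell, and the resolution for $M$ extends the one for $M^\circ$. So $W$ is the submodule of the resolution for $M$ spanned by all generators except the one of degree $n$. This shows that $W^\vee_{-n}=0$, and it gives an exact triangle
$$\cA[n-1]\to W\to\F\to\cA[n].$$
Let $s$ be the image of $1$ under the first map. The homology sequence gives $H_{>0}(W)=As$. The dual sequence is
$$\F^\vee_j\to W^\vee_j\xrightarrow{\langle s,\cdot\rangle}A_{j+n-1}\to\F^\vee_{j-1}\to W^\vee_{j-1}.$$
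By (F3) and $W^\vee_{-n}=0$, the outer maps vanish for all $j$, and $A_0\to\F^\vee_{-n}$ is an isomorphism. Thus $\langle s,\cdot\rangle$ is injective with image $\bar A$.
\end{proof}

\begin{lem}\label{lem:filtered}
Suppose that the numbers $\dim A_j$ are unbounded. Let $0=Z_0\subset Z_1\subset\dots\subset Z_m=Z$ be differential graded $\cA$-modules such that $Z_i/Z_{i-1}$ is quasi-isomorphic to $W[j_i]$, where $j_1\geq\dots\geq j_m$. Let $\zeta\in H(Z)$. Then:
\begin{itemize}
\item[(a)] the restriction $Z^\vee\to Z_1^\vee$ is surjective;
\item[(b)] if $|\zeta|>j_1$ and $\langle\zeta,Z^\vee\rangle=0$, then $\zeta=0$;
\item[(c)] if $|\zeta|<j_m+n-1$, then $\langle\zeta,Z^\vee\rangle=0$.
\end{itemize}
\end{lem}
\begin{proof}
Let $s_i\in H(Z_i/Z_{i-1})$ be the class corresponding to $s$. It has degree $j_i+n-1$. We prove the three statements together by induction on $m$. The inductive hypothesis applies to $Z_{m-1}$ and $Z/Z_1$. When $m=1$ these modules are zero and nothing is needed about them.

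(a) We may assume $m\geq2$, and it suffices to extend a given $\phi\in Z_{m-1}^\vee$ to $Z$. The obstruction is the composite of $\phi$ with the connecting morphism $\partial:W[j_m-1]\to Z_{m-1}$. By Lemma~\ref{lem:W} it vanishes if $\langle\partial s_m,\phi\rangle=0$. This holds by (c) for $Z_{m-1}$, because $|\partial s_m|=j_m+n-2<j_{m-1}+n-1$.

(b) The image of $\zeta$ in $H(Z/Z_1)$ pairs to zero with $(Z/Z_1)^\vee$, so it vanishes by induction. Thus $\zeta$ comes from $H(Z_1)$, and by Lemma~\ref{lem:W} it is the image of $bs_1$ for some $b\in A$. By (a) and Lemma~\ref{lem:W} we get $b\bar A=0$. So $b=0$ by Lemma~\ref{lem:socle}.

(c) Regard $s_1$ as a class in $H(Z)$. By (a), the map $\langle s_1,\cdot\rangle:Z^\vee\to\bar A$ is surjective. Its kernel is the image of $(Z/Z_1)^\vee$, on which $\langle\zeta,\cdot\rangle$ vanishes by induction. Hence there is a map of right modules $\psi:\bar A\to A$ with
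$$\langle\zeta,\phi\rangle=\psi(\langle s_1,\phi\rangle)\qquad\text{for all }\phi\in Z^\vee.$$
Its degree $|\zeta|-|s_1|$ is negative. Let $b\in A$ with $|b|+|\zeta|>j_1$. The image of $b\zeta$ in $H(Z/Z_1)$ pairs to zero with $(Z/Z_1)^\vee$, so it vanishes by (b) for $Z/Z_1$. Therefore $b\zeta=b's_1$ for some $b'\in A$. Pairing with $Z^\vee$ gives $b\,\psi(a)=b'a$ for all $a\in\bar A$. Lemma~\ref{lem:ends} now yields $\psi=0$.
\end{proof}

\begin{prop}\label{prop:bounded}
Let $\pi:E\to M^\circ$ be a fibration whose fiber is non-empty and has finite-dimensional homology. If $\pi$ is null-homotopic as a map into $M$, then the numbers $\dim H_j(\Omega M;\F)$ are bounded.
\end{prop}
\begin{proof}
Let $F$ be the space of pairs $(\gamma,y)$, where $y\in E$ and $\gamma$ is a Moore path in $M^\circ$ from the base point to $\pi(y)$. It has the homology of the fiber, and $\Omega M^\circ$ acts on it from the left. A null-homotopy provides paths $\sigma_y$ in $M$ from $\pi(y)$ to the base point, depending continuously on $y$. The map $F\to\Omega M$ given by $(\gamma,y)\mapsto\gamma\sigma_y$ is $\Omega M^\circ$-equivariant. So $L\coloneqq C_*(F)$ is an $\cA^\circ$-module with finite-dimensional homology, and we have an $\cA^\circ$-linear chain map $L\to\cA$ which sends the class $l$ of a point to $1\in A$.

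Choose a basis $l_1,\dots,l_m$ of $H(L)$ with degrees $j_1\geq\dots\geq j_m=0$. Put $L_0=0$. For $i\geq1$ let $L_i$ be spanned by all chains of degree greater than $j_i$ and by those cycles of degree $j_i$ whose class lies in the span of $l_1,\dots,l_i$. Since $\cA^\circ$ is non-negatively graded with $H_0(\cA^\circ)=\F$, the $L_i$ are submodules, and $L_m=L$. Each $L_i/L_{i-1}$ has one-dimensional homology, so by truncation it is quasi-isomorphic to $\F[j_i]$.

Form $Z=\cA\otimes^{\mathbb L}_{\cA^\circ}L$ using the bar construction. It has a filtration with quotients quasi-isomorphic to $W[j_i]$. The map $L\to\cA$ induces a class $\phi\in Z^\vee$, and $l$ induces a class $\zeta\in H_0(Z)$, with $\langle\zeta,\phi\rangle=1$. But $|\zeta|=0<j_m+n-1$. If the numbers $\dim A_j$ were unbounded, this would contradict Lemma~\ref{lem:filtered}(c).
\end{proof}

\subsection{The cohomology of the Cauchy surface}

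\begin{thm}\label{thm:BS}
Let $(X,g)$ be a globally hyperbolic spacetime of dimension at least $3$. Suppose that it is refocusing, or merely that some light cone reconverges in a ball. Then the universal cover of any Cauchy surface is compact and has the integral cohomology ring of a CROSS.
\end{thm}
\begin{proof}
All Cauchy surfaces are diffeomorphic. By Lemmas~\ref{lem:reconverge} and~\ref{lem:cover} we may assume that $M$ is closed and simply connected and that a light cone reconverges in a ball of $M$. If $n=2$, then $M=S^2$. If $n\geq3$, Propositions~\ref{prop:bundle} and~\ref{prop:bounded} show that $\Omega M$ has bounded Betti numbers over every field.

McCleary \cite{McCleary} proved that if the algebra $H^*(Y;\F_p)$ of a simply connected finite complex $Y$ needs at least two generators, then the numbers $\dim H_j(\Omega Y;\F_p)$ are unbounded. So for every prime $p$ the algebra $H^*(M;\F_p)$ is generated by one element, of degree at least $2$. It is then never non-zero in two consecutive degrees. Hence $H^*(M;\Z)$ is torsion-free, of rank at most one in each degree. Let $x$ generate the first non-zero group of positive degree. Its reduction generates the algebra $H^*(M;\F_p)$ for every $p$, so $x$ generates the ring $H^*(M;\Z)$. By the theorems of Adams and Adem, a truncated polynomial ring which is the integral cohomology of a closed simply connected manifold is the ring of a CROSS; see \cite[Chapter~7]{Besse} or \cite[Section~2]{FLS}.
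\end{proof}

\begin{cor}\label{cor:even}
For a simply connected manifold $X$ of even dimension at least $4$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ admits a globally hyperbolic refocusing metric;
\item[(ii)] $X$ is diffeomorphic to $\Sigma\times\R$ for a homotopy sphere $\Sigma$;
\item[(iii)] $X$ admits a globally hyperbolic strongly refocusing metric.
\end{itemize}
\end{cor}
\begin{proof}
A simply connected CROSS of odd dimension is a sphere, so (i) implies (ii) by Theorem~\ref{thm:BS}. Assume (ii). By the theorems of Perelman, Smale and Kervaire--Milnor, $\Sigma$ is a union of two discs glued along their boundaries. It therefore has a metric $h=dr^2+k_r$, $0\leq r\leq1$, where the metrics $k_r$ on $S^{n-1}$ interpolate between Euclidean polar coordinates at the two centers. This is Weinstein's construction \cite[Appendix~C]{Besse}. All unit-speed geodesics from one center reach the other at time $1$, so $h-dt^2$ is strongly refocusing. Finally, (iii) implies (i) by definition.
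\end{proof}

Beyond Corollary~\ref{cor:even}, and the dimensions $3$ and $4$ where the Cauchy surface is a spherical space form, we leave the following open.

\begin{question}[{\cite[Question~4.7]{B2}}]
If a manifold carries a globally hyperbolic refocusing metric, must it carry a globally hyperbolic strongly refocusing one?
\end{question}

Theorem~\ref{thm:main} shows that this cannot be settled by proving the given metric to be Legendrian refocusing. Theorem~\ref{thm:BS} shows that the cohomology ring of the universal cover cannot detect a counterexample.

\appendix
\setcounter{thm}{0}
\renewcommand{\thesection}{A}
\section{A consequence for Riemannian manifolds}

Following \cite{CKS}, a complete Riemannian manifold is a \textit{$\tilde Y^x$ manifold} if for all small $\varepsilon>0$ there are a point $y$ and a time $l>\varepsilon$ at which all unit-speed geodesics from $y$ have distance less than $\varepsilon$ from $x$. In dimension at least $2$, such manifolds were shown in \cite{CKS} to be compact with finite fundamental group. The cohomological conclusion was known when the geodesics meet exactly \cite{FLS}. In fact a single $\varepsilon$ below the injectivity radius is enough.

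\begin{cor}
Let $(M,h)$ be a complete connected Riemannian manifold of dimension at least $2$. Let $x,y\in M$, let $\varepsilon>0$ be smaller than the injectivity radius at $x$, and let $l\geq\varepsilon$. Suppose that $d(x,\alpha(l))<\varepsilon$ for every unit-speed geodesic $\alpha$ with $\alpha(0)=y$. Then the universal cover of $M$ is compact and has the integral cohomology ring of a CROSS. In particular this holds for all $\tilde Y^x$ manifolds of dimension at least $2$.
\end{cor}
\begin{proof}
Let $B$ be the open metric ball of radius $\varepsilon$ around $x$, and consider $q=(y,-l)$ in the globally hyperbolic spacetime $(M\times\R,h-dt^2)$. By assumption $S_q(0)\subset B$. The set $D_q(0)$ is the closed metric ball of radius $l$ around $y$. It contains a point outside $B$, namely $y$ itself if $y\notin B$, and otherwise the point where a radial geodesic from $x$ through $y$ leaves $B$. So the light cone of $q$ reconverges in $B$, and Theorem~\ref{thm:BS} applies.
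\end{proof}

\end{document}
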